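\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\title{A sharp criterion for the asymptotic stability of 2-domain walls\\ for the Landau-Lifshitz-Gilbert equation in a nanowire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two distant domain walls in a ferromagnetic nanowire with Dzyaloshinskii-Moriya constant $\gamma$, driven by an axial field $h(t)$. Let $\Gamma^2=1-\gamma^2$, and let $y_*(t)$ be the displacement of an isolated wall. For every bounded field with $\limsup|h|<\Gamma^2$, we prove that 2-domain walls are asymptotically stable if and only if $\int_0^\infty e^{-2\Gamma y_*}dt<\infty$. When the integral diverges, no solution at all converges to a freely moving pair of walls. The threshold $\Gamma^2$ is optimal, and for weak fields so are our rate of convergence and our condition on the initial distance. C\^ote and Ferriere had obtained stability for small $h$, under a stronger integrability condition.
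\end{abstract}

\section{Introduction}

\subsection{The nanowire model and its domain walls}

Let $(e_1,e_2,e_3)$ be the standard basis of $\R^3$. The state of an infinite ferromagnetic wire with axis $e_1$ is a map $m:\R\to\mathbb S^2$, with energy
\[
E(m)=\frac12\int_\R|\partial_xm|^2+2\gamma\,\partial_xm\cdot(e_1\wedge m)+(1-m_1^2)\,dx .
\]
The constant $\gamma\in(-1,1)$ measures the Dzyaloshinskii-Moriya interaction, and $\Gamma=\sqrt{1-\gamma^2}$. Given a damping coefficient $\alpha>0$ and an applied field $h\in L^\infty(\R_+)$, the Landau-Lifshitz-Gilbert equation is
\begin{equation}\tag{LLG}\label{llg}
\begin{gathered}
\partial_tm=m\wedge H-\alpha\,m\wedge(m\wedge H),\\
H=\partial_{xx}m+2\gamma e_1\wedge\partial_xm-m_2e_2-m_3e_3+h(t)e_1 .
\end{gathered}
\end{equation}
Write $R_\phi$ for the rotation of angle $\phi$ about $e_1$. A gauge $g=(y,\phi)$ in the group $G=\R\times\R/2\pi\mathbb Z$ acts by $g.m=R_\phi m(\cdot-y)$, and this action preserves \eqref{llg}. The two domain walls and their free gauges are
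\begin{gather*}
w_*^\pm(x)=R_{-\gamma x}(\pm\tanh\Gamma x,\ \sech\Gamma x,\ 0),\qquad g_*^\pm=(\pm y_*,\phi_*^\pm),\\
y_*(t)=-\frac\alpha\Gamma\int_0^th,\qquad \phi_*^\pm(t)=\Bigl(-1\pm\frac{\alpha\gamma}\Gamma\Bigr)\int_0^th .
\end{gather*}
Each $g_*^\pm(t).w_*^\pm$ is an exact solution \cite{GRS,CI}. We set $g_*=(g_*^+,g_*^-)$.

For $g=(g^+,g^-)\in G^2$ with $g^\pm=(y^\pm,\phi^\pm)$, let $d(g)=\Gamma(y^+-y^-)$ be the distance between the walls in units of their width. We superpose the walls in two ways:
\begin{equation}\label{profiles}
P_g=g^+.w_*^++g^-.w_*^-+e_1,\qquad
W_g=\Pi\bigl(\Pi^{-1}(g^+.w_*^+)+\Pi^{-1}(g^-.w_*^-)\bigr).
\end{equation}
Here $\Pi(u)=(|u|^2-1,\,2\Re u,\,2\Im u)/(1+|u|^2)$, $u\in\mathbb C$, is the inverse stereographic projection. The profile $P_g$ is the one used in \cite{CF}. The profile $W_g$ has the advantage of taking values in $\mathbb S^2$. They are close to each other: by Lemma \ref{lem:profile},
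\begin{equation}\label{WP}
\|W_g-P_g\|_{H^1}\le C\sqrt{d(g)}\,e^{-d(g)}\qquad\text{if }d(g)\ge1 .
\end{equation}

\subsection{Energy space and Cauchy problem}

For $s\ge1$, $\cH^s$ is the set of continuous maps $m:\R\to\mathbb S^2$ for which $\|m\|_{\cH^s}=\|m_2\|_{L^2}+\|m_3\|_{L^2}+\|m\|_{\dot H^s}$ is finite. The only result that we import is the following.

\begin{theorem}[{\cite[Theorem 4.1]{CI}}]\label{th:lwp}
For $s\ge1$ and $m_0\in\cH^s$, \eqref{llg} has a unique maximal solution $m\in C([0,T_+),\cH^s)$ with $m(0)=m_0$. On compact subintervals of $[0,T_+)$ it depends continuously on $m_0$. If $T_+<\infty$, then $\|m(t)\|_{\cH^1}\to\infty$ as $t\to T_+$.
\end{theorem}

By a solution we mean such a solution with $s=1$. All solutions are global, see Lemma \ref{lem:apriori}.

\subsection{Statement of the main results}

The stability of one wall was proved by Carbou and Labb\'e \cite{CL} for $\gamma=h=0$. Jizzini \cite{Jiz} treated constant fields up to the optimal size for $\gamma=0$, and the linearized problem was studied in \cite{GGRS}. C\^ote and Ignat \cite{CI} obtained exponential stability for $|\gamma|<1$ and small time-dependent fields. The undamped equation was considered recently in \cite{LWZ}, and in \cite{IMS} for a related model. For several walls, there are the metastability results of \cite{Car} and formal studies such as \cite{Jan,GHT}.

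The closest work, and to our knowledge the best result so far on the long time stability of two walls, is that of C\^ote and Ferriere \cite[Theorem 1.2]{CF}. They prove asymptotic stability under the two assumptions
\begin{equation}\label{assCF}
\|h\|_{L^\infty}\ll1,\qquad\int_0^\infty\sqrt{1+2|y_*|}\;e^{-\Gamma y_*}\,dt<\infty .
\end{equation}
Ferriere \cite{Fer} later found unstable stationary solutions which resemble two walls, and asked for a description of the interaction between walls. The following definition names the behaviour obtained in \cite{CF}.

\begin{defi}
A solution $m$ is an \emph{asymptotic 2-domain wall} if $y_*(t)\to+\infty$ and there is $g_\infty\in G^2$ such that $\|m(t)-P_{g_*(t)+g_\infty}\|_{H^1}\to0$ as $t\to+\infty$.
\end{defi}

By \eqref{WP}, one may replace $P$ by $W$ in this definition. Our main result identifies the fields for which this behaviour occurs. It involves the quantity
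\[
I_h=\alpha\Gamma^2\int_0^\infty e^{-2\Gamma y_*(t)}\,dt\in(0,+\infty].
\]

\begin{theorem}[Stability criterion]\label{th:main}
Let $\alpha>0$, $|\gamma|<1$, and let $h\in L^\infty(\R_+)$ satisfy
\begin{equation}\label{sub}
\limsup_{t\to+\infty}|h(t)|<\Gamma^2 .
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(i)] $I_h<\infty$.
\item[(ii)] 2-domain walls are asymptotically stable. That is, for every $\eta>0$ there are $\delta_0,L_0>0$ with this property: if $m_0\in\cH^1$ and $\|m_0-P_\zeta\|_{H^1}\le\delta_0$ for some $\zeta\in G^2$ with $d(\zeta)\ge L_0$, then the solution stays within $H^1$ distance $\eta$ of $\{P_g:d(g)\ge1/\eta\}$ and is an asymptotic 2-domain wall.
\item[(iii)] There exists at least one asymptotic 2-domain wall.
\end{enumerate}
\end{theorem}

Stability holds in a quantitative form, and only requires $|h|$ to be below $\Gamma^2$ on average.

\begin{theorem}[Quantitative stability]\label{th:stab}
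Let $K>0$ and $0<\lambda<\lambda_0$. There are $\delta_0,C>0$, depending only on $\alpha,\gamma,K,\lambda,\lambda_0$, with the following property. Assume that
\begin{equation}\label{avg}
\|h\|_{L^\infty}\le K,\qquad\alpha\int_s^t(\Gamma^2-|h|)\ge\lambda_0(t-s)-K\quad\text{for all }0\le s\le t .
\end{equation}
Let $m_0\in\cH^1$, $\zeta\in G^2$ and $\delta=\|m_0-W_\zeta\|_{H^1}$ satisfy
\begin{equation}\label{data}
\delta+e^{-d(\zeta)}I_h\le\delta_0 .
\end{equation}
Then the solution is an asymptotic 2-domain wall. Moreover there is a Lipschitz map $g:\R_+\to G^2$ such that $g(0)=\zeta$, $|d(g(t))-d(\zeta)-2\Gamma y_*(t)|\le1$ and
\begin{align}
\|m(t)-W_{g(t)}\|_{H^1}&\le C\bigl(\delta e^{-\lambda t}+e^{-d(\zeta)}\kappa(t)\bigr),\label{convm}\\
|g(t)-g_*(t)-g_\infty|&\le C\Bigl(\delta e^{-\lambda t}+e^{-d(\zeta)}\int_t^\infty\kappa\Bigr),\label{convg}
\end{align}
for all $t\ge0$, where $\kappa(t)=e^{-\lambda t}+\int_0^te^{-\lambda(t-s)}e^{-2\Gamma y_*(s)}ds$.
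\end{theorem}

The corresponding function in \cite{CF} behaves like $\sqrt{y_*}\,e^{-\Gamma y_*}$ for slowly moving walls, so the rate is essentially squared. The next two statements show that the field threshold, the rate \eqref{convg} and the condition \eqref{data} on the distance cannot be improved.

\begin{theorem}[Instability from the threshold on]\label{th:inst}
Let $h\le-\Gamma^2$ be constant, so that $I_h<\infty$. For all $\delta>0$ and $\zeta\in G^2$ with $d(\zeta)\ge2$, there is a solution with $\|m(0)-W_\zeta\|_{H^1}\le\delta$ such that, at some time $t>0$,
\[
\inf_{d(g)\ge2}\|m(t)-W_g\|_{H^1}\ge\tfrac12 .
\]
\end{theorem}

\begin{prop}[Weak fields]\label{prop:weak}
1) If $h(t)\to0$ as $t\to+\infty$, then for every asymptotic 2-domain wall there is $C$ such that, for large $t$,
\[
\frac1C\int_t^\infty e^{-2\Gamma y_*}\le\|m(t)-W_{g_*(t)+g_\infty}\|_{H^1}\le C\int_t^\infty e^{-2\Gamma y_*}.
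\]
2) There are $h_1,d_*,C>0$ with the following property. Let $\|h\|_{L^\infty}\le h_1$ and $d_0>d_1\ge d_*$, and assume that $e^{-d_0}I_h\ge1$ (the value $I_h=\infty$ is allowed). Then there is $\zeta$ with $d(\zeta)=d_0$ such that the solution starting from $W_\zeta$ satisfies $\|m(t_1)-W_g\|_{H^1}\le Ce^{-d_1}$ for some time $t_1$ and some $g$ with $d(g)=d_1$.
\end{prop}

Thus, in a weak field with $I_h=\infty$, two walls can come to a fixed distance however far apart they start. We prove this only for weak fields. In the whole range \eqref{sub}, what we prove when $I_h=\infty$ is the failure of (iii). We do not know whether (iii) implies (i) under \eqref{avg} alone.

\medskip
As in \cite{CF}, the proof of stability combines modulation, localization around each wall and a bootstrap. We do not expand the energy, which costs a square root of the interaction and requires $h$ to be small. Instead we use that $W_g$ solves the equation up to an explicit error of size $e^{-d}$, and we estimate the remainder through the factorization $L=D^*D$ of the linearized operator. Several of these tools are known. The stereographic form of the equation goes back to \cite{LN}, and sums of exponentials are the usual form of multi-wall solutions in Hirota's method \cite{Jan}. The factorization appears in \cite{CL,LWZ}, the rotation which removes $\gamma$ in \cite{LWZ}, and stereographic coordinates in a moving frame in \cite{LWZ,IMS}.

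The delicate implication is (iii)$\Rightarrow$(i). When $h$ is not small and changes sign, the strength of the interaction is a complex number which depends nonlocally on $h$, and its time average could a priori vanish. Proposition \ref{prop:adj} excludes this for every $\alpha>0$ and every field satisfying \eqref{sub}.

Section \ref{sec:proof} states the intermediate results and derives Theorems \ref{th:main} and \ref{th:stab} from them. They are proved in Sections \ref{sec:frame}, \ref{sec:decay} and \ref{sec:adj}. Section \ref{sec:opt} contains the proofs of Proposition \ref{prop:weak} and Theorem \ref{th:inst}.

\subsection{On the conditions on the applied field}

Condition \eqref{sub} implies \eqref{avg}, with a suitable $K$, for every $\lambda_0<\alpha(\Gamma^2-\limsup|h|)$. Condition \eqref{avg} also allows recurrent pulses of any amplitude, provided they are short or rare enough.

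For constant fields, our results say that (ii) holds exactly when $-\Gamma^2<h<0$. For $h(t)=-\beta/(\alpha(1+t))$, it holds exactly when $\beta>1/2$, and the convergence has the exact order $t^{1-2\beta}$. The integrability condition in \eqref{assCF} requires $\beta>1$.

\begin{lem}\label{lem:kappa}
Let $\|h\|_{L^\infty}\le K$ and $I_h<\infty$. Then $y_*\to+\infty$, $\kappa\to0$, and
\[
1+\sup_{\R_+}e^{-2\Gamma y_*}+\sup_{\R_+}\kappa+\int_0^\infty\kappa\le C(\alpha,\gamma,K,\lambda)\,I_h .
\]
\end{lem}

\begin{proof}
Since $y_*$ is Lipschitz, $e^{-2\Gamma y_*(t)}\le C\int_t^{t+1}e^{-2\Gamma y_*}$. Hence $e^{-2\Gamma y_*}$ tends to $0$ and is at most $CI_h$, and $t=0$ gives $1\le CI_h$. The claims on $\kappa$ follow by convolution.
\end{proof}

\section{Proof of the stability criterion}\label{sec:proof}

\subsection{Normalization}

Define $\tilde m$ by $\tilde m(\alpha\Gamma^2t,\Gamma x)=R_{\gamma x+\int_0^th}\,m(t,x)$. This change of variables preserves $L^\infty$ distances, and preserves $H^1$ distances up to a constant. We have
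\[
R_{\gamma x}(\partial_{xx}m+2\gamma e_1\wedge\partial_xm)=\partial_{xx}(R_{\gamma x}m)+\gamma^2R_{\gamma x}(m_2e_2+m_3e_3),
\]
and the rotation in time cancels the term $h\,m\wedge e_1$. Dropping the tilde, \eqref{llg} becomes
\begin{equation}\label{eq}
\begin{gathered}
\partial_tm=\tau+\alpha^{-1}m\wedge\tau-c(t)V,\\
V=e_1-m_1m,\qquad\tau=\partial_{xx}m+|\partial_xm|^2m+m_1V,
\end{gathered}
\end{equation}
where $c=-h/\Gamma^2$, read in the new time. We use these variables from now on, and set
\[
a=1-\frac i\alpha,\qquad y(t)=\int_0^tc,\qquad\omega=e^{-2y}.
\]
Then $y$ corresponds to $\Gamma y_*$, and $I_h=\int_0^\infty\omega$. After rescaling $\lambda,\lambda_0$ and changing $K$, \eqref{avg} reads
\begin{equation}\label{avgc}
|c|\le K,\qquad\int_s^t(1-|c|)\ge\lambda_0(t-s)-K\quad\text{for }s\le t .
\end{equation}
The wall $g^\pm.w_*^\pm$ becomes $\Pi(e^{\pm(x-y_\pm)+i\phi_\pm})$, where $y_\pm=\Gamma y^\pm$ and $\phi_\pm=\phi^\pm+\gamma y^\pm+\int_0^th$. So $W_g$ becomes
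\begin{gather*}
M_{A,B}=\Pi(U),\qquad U=U_++U_-,\qquad U_+=Ae^x,\qquad U_-=Be^{-x},\\
A=e^{-y_++i\phi_+},\qquad B=e^{y_-+i\phi_-},\qquad|AB|=e^{-d},\qquad d=y_+-y_-,
\end{gather*}
and $P_g$ becomes $P_{A,B}=\Pi(U_+)+\Pi(U_-)+e_1$. The difference $g-g_*$ corresponds, by a fixed linear isomorphism, to $(\log(Ae^y),\log(Be^y))$. In particular, $m$ is an asymptotic 2-domain wall if and only if there are $A_\infty,B_\infty\in\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{asym}
\omega(t)\to0,\qquad\|m(t)-M_{A_\infty e^{-y(t)},\,B_\infty e^{-y(t)}}\|_{H^1}\to0 .
\end{equation}

Let $E_0(m)=\frac12\int|\partial_xm|^2+(1-m_1^2)$. The next lemma justifies all our energy computations for $\cH^1$ data.

\begin{lem}\label{lem:apriori}
Solutions are global. The norms of $\partial_{xx}m$ and $\partial_tm$ in $L^2([0,t]\times\R)$ are bounded in terms of $t$, $\alpha$, $\|c\|_{L^\infty}$ and $E_0(m(0))$.
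\end{lem}

\begin{proof}
For $\cH^2$ solutions, $\frac d{dt}E_0=-\|\tau\|_{L^2}^2+c\int\tau\cdot V\le-\frac12\|\tau\|_{L^2}^2+c^2E_0$. This bounds $E_0$ and $\int_0^t\|\tau\|_{L^2}^2$. Moreover
\[
\|\partial_{xx}m\|_{L^2}\le\|\tau\|_{L^2}+\|V\|_{L^2}+C\|\partial_xm\|_{L^2}^{3/2}\|\partial_{xx}m\|_{L^2}^{1/2},
\]
which gives the bounds. They pass to $\cH^1$ solutions by density and Theorem \ref{th:lwp}, and the blow-up criterion gives $T_+=\infty$.
\end{proof}

\subsection{Preliminary results}

We first record the properties of the profile.

\begin{lem}\label{lem:profile}
There are $C,\e_1>0$ such that the following holds when $d\ge1$.

1) $\|M_{A,B}-P_{A,B}\|_{H^1}\le C\sqrt d\,e^{-d}$ and $E_0(M_{A,B})\le C$.

2) Let $\varrho=|A'/A-1|+|B'/B-1|$. If $\varrho\le1/4$, then $\|M_{A',B'}-M_{A,B}\|_{H^1}\le C\varrho$. Conversely, if $\|M_{A',B'}-M_{A,B}\|_{L^\infty}\le\e_1$, then $\varrho\le C\|M_{A',B'}-M_{A,B}\|_{L^\infty}$.
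\end{lem}

Next we decompose the magnetization. Let $\mathcal R_U\in SO(3)$ be the rotation defined by $\mathcal R_U\Pi(z)=\Pi\bigl(\frac{U+z}{1-\bar Uz}\bigr)$. When $m$ is close to $M_{A,B}=\mathcal R_U\Pi(0)$, we define a complex remainder $z$ by
\[
m=\mathcal R_U\Pi(z).
\]
We use the notation
\[
S=\sech\xi,\qquad T=\tanh\xi,\qquad D=\partial_\xi+T,\qquad D^*=-\partial_\xi+T,
\]
so that $DS=0$, $DD^*=-\partial_\xi^2+1$ and $L:=D^*D=-\partial_\xi^2+1-2S^2$.

Fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,-2/3]$ and $\psi=1$ on $[-1/2,\infty)$. The localized remainders and their components along $S$ are
\[
v_\pm(t,\xi)=2e^{-i\phi_\pm}\psi(\xi/d)\,z(t,y_\pm\pm\xi),\qquad\mu_\pm=\int v_\pm S\,d\xi .
\]
We impose no orthogonality condition. Given a solution $m$ and values of $A,B$ at a time $t_0$, we let the parameters evolve by
\begin{equation}\label{mod}
\dot A=(-c+\mu_+)A,\qquad\dot B=(-c+\mu_-)B .
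\end{equation}
Equivalently, $\dot y_\pm=\pm(c-\Re\mu_\pm)$ and $\dot\phi_\pm=\Im\mu_\pm$. This is an ordinary differential equation, since $\mu_\pm$ is continuous in $t$ and locally Lipschitz in $(A,B)$. As $|\mu_\pm|\le C\|z\|_{L^2}$, its solution can be continued as long as $d\ge1$ and the quantity
\[
\e(t)=\|z(t)\|_{H^1}+1/d(t)
\]
stays small.

\begin{prop}[Localized equations]\label{prop:loc}
If $d\ge1$ and one of $\|z\|_{H^1}$, $\|m-M_{A,B}\|_{H^1}$ is small enough, then these two norms are comparable. If $|c|\le K$ and $\e$ is small enough, then
\begin{equation}\label{eqv}
\partial_tv_\pm=-aLv_\pm+cDv_\pm-\mu_\pm S+4aZ_\pm S(1-T)+r_\pm,
\end{equation}
where $Z_+=\bar AB$, $Z_-=A\bar B$ and
\begin{equation}\label{rest}
\|r_\pm\|_{L^2}\le C\e\,(\|z\|_{H^2}+e^{-d}).
\end{equation}
\end{prop}

\begin{prop}[Decay of the remainder]\label{prop:decay}
Assume \eqref{avgc} on $[t_0,\infty)$ and let $0<\lambda<\lambda_0$. There are $\e_0,C>0$, depending only on $\alpha,K,\lambda,\lambda_0$, with the following property. Assume that $\e\le\e_0$ on $[t_0,t_1]$, and set
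\[
\cK(t)=\bigl(\|z(t_0)\|_{H^1}+e^{-d(t_0)}\bigr)e^{-\lambda(t-t_0)}+\int_{t_0}^te^{-\lambda(t-s)}e^{-d(s)}ds .
\]
Then $\|z\|_{H^1}+|\mu_\pm|+e^{-d}\le C\cK$ on $[t_0,t_1]$. Moreover, for every interval $J\subset[t_0,t_1]$ of length $1$,
\begin{equation}\label{H2}
\Bigl(\int_J\|z\|_{H^2}^2+e^{-2d}\,dt\Bigr)^{1/2}\le C\int_J\cK\,dt .
\end{equation}
\end{prop}

The last ingredient is a solution of the adjoint of the linear part of \eqref{eqv}. It measures the effect of the source $S(1-T)$ on the gauge.

\begin{prop}[The interaction does not average out]\label{prop:adj}
There is $\rho=\rho(\alpha)<1$ with the following property. Assume that $|c|\le c_1<1$ on $[t_0,\infty)$ and that $\omega$ is bounded. For each $t_1>t_0$ there is $\varphi\in C([t_0,t_1],H^2)$ such that
\begin{equation}\label{adj}
-\partial_t\varphi=-aL\varphi+cD^*\varphi,\qquad\int\varphi S\,d\xi=1,
\end{equation}
and such that $k(t)=\int\varphi\,S(1-T)\,d\xi$ satisfies
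\begin{equation}\label{nondeg}
\Bigl|\int_{t_0}^{t_1}\omega\,(k-1)\,dt\Bigr|\le\rho\int_{t_0}^{t_1}\omega\,dt+C .
\end{equation}
In addition, $\|\varphi(t)\|_{H^{-1}}\le C$, and $\|\varphi\|_{L^2(J\times\R)}\le C$ for every interval $J\subset[t_0,t_1]$ of length $1$. The constant $C$ does not depend on $t_1$.
\end{prop}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{th:stab}, assuming the preliminary results]
\emph{Step 1. Bootstrap.} Solve \eqref{mod} from $t_0=0$, with the parameters of $\zeta$ as initial values, and let $d_0=d(\zeta)$. By Lemma \ref{lem:kappa} and \eqref{data}, $e^{-d_0}\le C\delta_0$. Also $\|z(0)\|_{H^1}\le C\delta$. Let $[0,t_1)$ be the largest interval on which
\[
\e(t)<\e_0\qquad\text{and}\qquad|d(t)-d_0-2y(t)|<1 .
\]
It is nonempty if $\delta_0$ is small. On this interval $e^{-d}\le e^{1-d_0}\omega$, so
\begin{equation}\label{Kbound}
\cK(t)\le C\bigl(\delta e^{-\lambda t}+e^{-d_0}\kappa(t)\bigr).
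\end{equation}
By Lemma \ref{lem:kappa}, $\sup\cK+\int_0^{t_1}\cK\le C(\delta+e^{-d_0}I_h)\le C\delta_0$. Proposition \ref{prop:decay} then gives
\[
\|z\|_{H^1}+e^{-d}\le C\delta_0,\qquad|d(t)-d_0-2y(t)|\le\int_0^t|\mu_+|+|\mu_-|\le C\delta_0 .
\]
For small $\delta_0$, this improves both bootstrap bounds by a factor $2$. Hence $t_1=\infty$.

\emph{Step 2. Convergence.} Estimate \eqref{convm} follows from \eqref{Kbound} and Propositions \ref{prop:loc} and \ref{prop:decay}. The derivatives of $\log(Ae^y)$ and $\log(Be^y)$ are $\mu_\pm=O(\cK)$, which are integrable. So these functions converge, and \eqref{convg} holds. Finally \eqref{asym} follows from Lemmas \ref{lem:kappa} and \ref{lem:profile}.
\end{proof}

\subsection{Necessity of the criterion}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming the preliminary results]
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{th:stab}, Lemma \ref{lem:kappa} and \eqref{WP}. For (ii)$\Rightarrow$(iii), take $m_0=W_\zeta$ with $d(\zeta)$ large. It remains to prove (iii)$\Rightarrow$(i). Let $m$ satisfy \eqref{asym}. By \eqref{sub}, $|c|\le c_1<1$ for large times, so that \eqref{avgc} holds there with $\lambda_0=1-c_1$. Fix $0<\lambda<\lambda_0$.

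\emph{Step 1. Modulation near infinity.} Take $t_0$ large, and solve \eqref{mod} with $(A,B)(t_0)=e^{-y(t_0)}(A_\infty,B_\infty)$. Let $\eta(t)$ be the norm in \eqref{asym}. We may assume that $\e_0$ is small. As long as $\e\le\e_0$, Lemma \ref{lem:profile} gives
\begin{equation}\label{close}
\Bigl|\frac{Ae^y}{A_\infty}-1\Bigr|+\Bigl|\frac{Be^y}{B_\infty}-1\Bigr|\le C(\|z\|_{H^1}+\eta)\le\frac14 .
\end{equation}
Therefore $e^{-d}\le2|A_\infty B_\infty|\,\omega$, and
\[
\cK(t)\le C\bigl(\eta(t_0)+\omega(t_0)\bigr)e^{-\lambda(t-t_0)}+C\int_{t_0}^te^{-\lambda(t-s)}\omega(s)\,ds,
\]
with $C$ independent of $t_0$. For $t_0$ large, Proposition \ref{prop:decay} gives $\e\le\e_0/2$. So these estimates hold on all of $[t_0,\infty)$. They imply that $\cK\to0$ and $\e\to0$, and then, by \eqref{close},
\begin{equation}\label{limits}
Ae^y\to A_\infty,\qquad Be^y\to B_\infty,\qquad Z_+=(\bar A_\infty B_\infty+o(1))\,\omega .
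\end{equation}
Moreover $\int_{t_0}^{t_1}\cK\le C(1+\Omega)$ for all $t_1>t_0$, where $\Omega=\int_{t_0}^{t_1}\omega$.

\emph{Step 2. Duality.} Assume that $I_h=\infty$, and let $t_1\to\infty$ in $t_0+\mathbb N$, so that $\Omega\to\infty$. Let $\varphi$ be given by Proposition \ref{prop:adj}. By \eqref{eqv} and \eqref{adj},
\[
\Bigl[\int v_+\varphi\,d\xi\Bigr]_{t_0}^{t_1}+\int_{t_0}^{t_1}\mu_+\,dt=4a\int_{t_0}^{t_1}Z_+k\,dt+\int_{t_0}^{t_1}\!\!\int r_+\varphi\,d\xi\,dt .
\]
The bracket is bounded, because $\varphi$ is bounded in $H^{-1}$. The integral of $\mu_+$ is the increment of $\log(Ae^y)$, which is bounded by \eqref{close}. Split $[t_0,t_1]$ into unit intervals $J$. By \eqref{rest} and \eqref{H2}, the last term is at most
\[
C\sum_J\Bigl(\sup_J\e\Bigr)\int_J\cK=o(\Omega).
\]
Since $k$ is bounded, \eqref{limits} now yields $\int_{t_0}^{t_1}\omega k=o(\Omega)$. But \eqref{nondeg} gives $|\int_{t_0}^{t_1}\omega k|\ge(1-\rho)\Omega-C$. This contradiction proves that $I_h<\infty$.
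\end{proof}

\section{The profile and the associated frame}\label{sec:frame}

\subsection{Estimates on the profile}

If $|AB|\le1$, then $\min(|U_+|,|U_-|)\le1$ at every point. Hence
\begin{equation}\label{Ubound}
1+|U_+|+|U_-|\le C(1+|U|).
\end{equation}
We also use that the $j$-th differential of $\Pi$ satisfies $|\Pi^{(j)}(u)|\le C(1+|u|)^{-j-1}$ for $j=1,2,3$.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
1) Since $\Pi(0)=-e_1$,
\[
M_{A,B}-P_{A,B}=\int_0^1\!\!\int_0^1\Pi''(sU_++s'U_-)[U_+,U_-]\,ds\,ds' .
\]
On $[y_-,y_+]$ we have $|U_\pm|\le1$, so this function and its $x$-derivative are $O(|U_+U_-|)=O(e^{-d})$. For $x\ge y_+$ they are bounded by
\[
C|U_-|\int_0^1\frac{|U_+|\,ds}{(1+s|U_+|)^3}\le C|U_-|=Ce^{-d-(x-y_+)} .
\]
The region $x\le y_-$ is symmetric. This proves the first bound. The bound on $E_0$ follows from \eqref{Ubound}.

2) The derivative of $M_{A,B}$ with respect to $\log A$ is $\Pi'(U)U_+$. By \eqref{Ubound}, this function and its $x$-derivative are $O(|U_+|/(1+|U_+|^2))$, so it is bounded in $H^1$. The same holds for $\log B$, and the first claim follows by integration along a segment.

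For the converse, note that $|U|\le e+1$ at the two points $y_+$ and $y_++1$. At these points we therefore have $|(A'-A)e^x+(B'-B)e^{-x}|\le C\|M_{A',B'}-M_{A,B}\|_{L^\infty}$. Solving this $2\times2$ system bounds $|A'-A|e^{y_+}=|A'/A-1|$. The points $y_-$ and $y_--1$ give the bound for $B$.
\end{proof}

\subsection{The equation in the associated frame}

In the chart $m=\Pi(u)$, the vector field $V$ is represented by $u$, the operator $m\wedge$ by $-i$, and $\partial_{xx}m+|\partial_xm|^2m$ by $\partial_{xx}u-2\bar u(\partial_xu)^2/(1+|u|^2)$. We transfer this to the variable $z$, where $u=(U+z)/(1-\bar Uz)$. Set $M_1=(|U|^2-1)/(|U|^2+1)$ and
\[
(s,\ p,\ p_0,\ \nu,\ \nu_0)=\frac{\bigl(U,\ \partial_xU,\ \partial_tU,\ \Im(\bar U\partial_xU),\ \Im(\bar U\partial_tU)\bigr)}{1+|U|^2}.
\]
A tangent vector is represented in the chart $z$ by dividing its representative in the chart $u$ by $\partial u/\partial z=(1+|U|^2)/(1-\bar Uz)^2$. This gives
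\begin{align*}
\partial_xm&\ \leftrightarrow\ X=\partial_xz+p-2i\nu z+\bar pz^2,&V&\ \leftrightarrow\ Y=s-M_1z-\bar sz^2,\\
\partial_tm&\ \leftrightarrow\ \partial_tz+p_0-2i\nu_0z+\bar p_0z^2,&m_1&=\frac{M_1(1-|z|^2)+4\Re(\bar sz)}{1+|z|^2}.
\end{align*}
Since $z\mapsto u$ is an isometry of the round metric, \eqref{eq} becomes
\begin{equation}\label{exact}
\begin{gathered}
\partial_tz+p_0-2i\nu_0z+\bar p_0z^2=a\,\mathcal B-cY,\\
\mathcal B=\partial_xX+(2\bar pz-2i\nu)X-\frac{2\bar zX^2}{1+|z|^2}+m_1Y .
\end{gathered}
\end{equation}
These formulas are smooth in $z$, so they remain valid at points where $u=\infty$.

\begin{proof}[Proof of Proposition \ref{prop:loc}]
By \eqref{Ubound}, the functions $s,M_1,p,\nu$ and their $x$-derivatives are bounded. The matrix $\mathcal R_U^{-1}\partial_x\mathcal R_U$ is the infinitesimal rotation $p-2i\nu z+\bar pz^2$, so $\mathcal R_U$ has two bounded derivatives in $x$. Since $m-M_{A,B}=\mathcal R_U(\Pi(z)-\Pi(0))$, the equivalence of norms follows. With Lemma \ref{lem:apriori}, we also see that $z\in L^2_{\rm loc}(H^2)$ and $\partial_tz\in L^2_{\rm loc}(L^2)$ in time.

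\emph{Step 1. Expansion.} The special form of $U$ gives $\partial_{xx}U=U$ and
\[
s^2-p^2=\frac{4AB}{(1+|U|^2)^2},\qquad|s|^2-|p|^2=\frac{4\Re(A\bar B)}{(1+|U|^2)^2},\qquad\nu=\frac{2\Im(A\bar B)}{1+|U|^2}.
\]
These three functions and $\partial_x\nu$ are $O(e^{-d})$. The part of $\mathcal B$ of order $0$ in $z$ is
\[
\partial_xp-2i\nu p+M_1s=\frac{2\bar U\,(U^2-(\partial_xU)^2)}{(1+|U|^2)^2}=\frac{8AB\bar U}{(1+|U|^2)^2}.
\]
The part of order $1$ is
\[
\partial_{xx}z-4i\nu\partial_xz-(2i\partial_x\nu+4\nu^2)z+(2|p|^2+2|s|^2-M_1^2)z+2(s^2-p^2)\bar z .
\]
As $M_1^2=1-4|s|^2$, it equals $\partial_{xx}z-(1-8|s|^2)z+O(e^{-d}(|z|+|\partial_xz|))$. The remaining terms of $\mathcal B$ are $O(|z|^2+|z||\partial_xz|+|z||\partial_xz|^2)$.

By \eqref{mod}, $p_0=-cs+(\mu_+U_++\mu_-U_-)/(1+|U|^2)$ and $\nu_0=O(|\mu_+|+|\mu_-|)$. Therefore \eqref{exact} reads
\begin{equation}\label{eqz}
\partial_tz=a\bigl(\partial_{xx}z-(1-8|s|^2)z\bigr)+cM_1z-\frac{\mu_+U_++\mu_-U_-}{1+|U|^2}+\frac{8aAB\bar U}{(1+|U|^2)^2}+\mathcal N,
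\end{equation}
with $|\mathcal N|\le C\e\,(|z|+|\partial_xz|+|\partial_xz|^2)$. Since $\|\partial_xz\|_{L^4}^2\le C\|z\|_{H^1}\|z\|_{H^2}$, we get $\|\mathcal N\|_{L^2}\le C\e\|z\|_{H^2}$.

\emph{Step 2. Localization.} We treat $v_+$. The reflection $x\mapsto-x$, which exchanges $A$ and $B$, then gives the equation of $v_-$. With $\xi=x-y_+$, we have $U_+=e^{i\phi_+}e^\xi$ and $|U_-|=e^{-d-\xi}$. On the support of $\psi(\xi/d)$, $U_-$ is thus $O(e^{-d/3})$ in $L^2\cap L^\infty$.

Write $\mu_+U_++\mu_-U_-=\mu_+U+(\mu_--\mu_+)U_-$. The functions of $U$ that appear in \eqref{eqz} are then globally Lipschitz, so we may replace $U$ by $U_+$ in them. After this replacement,
\[
8|s|^2=2S^2,\qquad M_1=T,\qquad\frac{2e^{-i\phi_+}U_+}{1+|U_+|^2}=S,\qquad\frac{16e^{-i\phi_+}AB\,\bar U_+}{(1+|U_+|^2)^2}=4\bar AB\,S(1-T).
\]
The replacement, and the removal of the cutoff from the two source terms, cost at most $Ce^{-d/3}(\|z\|_{L^2}+e^{-d})$ in $L^2$.

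The moving centre contributes $c\,\partial_\xi v_+$, which combines with $cTv_+$ into $cDv_+$. The terms containing $\dot y_+-c$ or $\dot\phi_+$ are $O(|\mu_+|\|z\|_{H^1})$ in $L^2$. Those containing a derivative of $\psi(\xi/d)$ in $\xi$ or $t$ are $O(\|z\|_{H^1}/d)$. All these errors satisfy \eqref{rest}.
\end{proof}

\section{Decay of the remainder}\label{sec:decay}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
\emph{Step 1. Equivalent norms.} Let $q_\pm=Dv_\pm$. The kernel of $D$ is spanned by $S$, and $DD^*\ge1$. Hence $\|Dv\|_{L^2}\ge\|v\|_{L^2}$ for $v\perp S$. We also have $\partial_\xi v=Dv-Tv$. Finally, at each point one of the two cutoffs equals $1$. Consequently
\begin{equation}\label{norms}
\|z\|_{H^{j+1}}\simeq\sum_\pm\|v_\pm\|_{H^{j+1}}\simeq\sum_\pm\bigl(\|q_\pm\|_{H^j}+|\mu_\pm|\bigr),\qquad j=0,1 .
\end{equation}

\emph{Step 2. A differential inequality.} Apply $D$ to \eqref{eqv}, and separately integrate \eqref{eqv} against $S$. Using $D(S(1-T))=-S^3$ and $\int S^2=2$, we find
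\begin{align}
\partial_tq_\pm&=a(\partial_\xi^2-1)q_\pm+cDq_\pm-4aZ_\pm S^3+Dr_\pm,\notag\\
\dot\mu_\pm&=-2\mu_\pm+c\int q_\pm S+8aZ_\pm+\int r_\pm S .\label{eqmu}
\end{align}
Now $\Re a=1$ and $\Re\int\bar q\,Dq=\int T|q|^2$, with $|T|\le1$. Let $\sigma=(\lambda_0-\lambda)/2$. Young's inequality gives, omitting the index $\pm$,
\begin{align*}
\tfrac12\tfrac d{dt}\|q\|_{L^2}^2&\le-\tfrac12\|\partial_\xi q\|_{L^2}^2-(1-|c|-\tfrac\sigma2)\|q\|_{L^2}^2+C(e^{-2d}+\|r\|_{L^2}^2),\\
\tfrac12\tfrac d{dt}|\mu|^2&\le-|\mu|^2+C_1\|q\|_{L^2}^2+C(e^{-2d}+\|r\|_{L^2}^2).
\end{align*}
Set $\cV=\sum_\pm\bigl(\|q_\pm\|_{L^2}^2+\frac\sigma{2C_1}|\mu_\pm|^2\bigr)$, so that $\cV\simeq\|z\|_{H^1}^2$. By \eqref{rest},
\[
\tfrac12\dot\cV\le-\tfrac12\sum_\pm\|\partial_\xi q_\pm\|_{L^2}^2-\sigma\cV-(1-|c|-2\sigma)\cV+Ce^{-2d}+C\e_0^2\|z\|_{H^2}^2 .
\]
By \eqref{norms}, the first two terms on the right absorb the last one when $\e_0$ is small. We obtain
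\begin{equation}\label{lyap}
\dot\cV+C^{-1}\|z\|_{H^2}^2\le-2(1-|c|-\lambda_0+\lambda)\cV+Ce^{-2d}.
\end{equation}

\emph{Step 3. Integration.} From \eqref{lyap} and \eqref{avgc},
\[
\cV(t)\le Ce^{-2\lambda(t-t_0)}\cV(t_0)+C\int_{t_0}^te^{-2\lambda(t-s)}e^{-2d(s)}ds .
\]
Since $\dot d$ is bounded, the identity
\[
e^{-d(t)}=e^{-d(t_0)}e^{-\lambda(t-t_0)}+\int_{t_0}^te^{-\lambda(t-s)}(\lambda-\dot d(s))e^{-d(s)}ds
\]
shows that $e^{-d}\le C\cK$. As $e^{\lambda t}\cK(t)$ is nondecreasing, it follows that $e^{-\lambda(t-s)}e^{-d(s)}\le C\cK(t)$ for $s\le t$. Therefore $\cV\le C\cK^2$, which is the first claim.

Finally $|\dot\cK|=|e^{-d}-\lambda\cK|\le C\cK$, so the values of $\cK$ on a unit interval $J$ are comparable. Integrating \eqref{lyap} over $J$ gives \eqref{H2}.
\end{proof}

\section{Non-degeneracy of the interaction}\label{sec:adj}

This section proves Proposition \ref{prop:adj}. Set
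\[
\theta=\Re\frac1a=\frac1{|a|^2}=\frac{\alpha^2}{1+\alpha^2}\in(0,1),\qquad J_w=\int_\R S^w\,d\xi\quad(\Re w>0).
\]
The constants in the argument matter, so we begin with two bounds on these integrals.

\begin{lem}\label{lem:beta}
We have $J_{6-\theta}\le\frac8{15}J_{2-\theta}$ and $J_{2-\theta}^2\le(1+\frac\theta4)\,|J_{2-1/a}|^2$.
\end{lem}

\begin{proof}
The first bound follows from $J_{w+2}=\frac w{w+1}J_w$. For the second, $J_{2w}$ is the Beta function $\mathrm B(w,\frac12)$. Write $1-\frac1{2a}=w_1+iw_2$, so that $w_1=1-\frac\theta2$ and $w_2^2=\frac14\theta(1-\theta)$. Euler's product formula gives
\[
\frac{J_{2-\theta}^2}{|J_{2-1/a}|^2}=\prod_{n\ge0}\frac{1+w_2^2(w_1+n)^{-2}}{1+w_2^2(w_1+n+\frac12)^{-2}}\le\prod_{n\ge0}\frac{1+w_2^2(w_1+n)^{-2}}{1+w_2^2(w_1+n+1)^{-2}}=1+\frac{\theta(1-\theta)}{(2-\theta)^2}.
\]
We conclude with $(2-\theta)^2\ge4(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adj}]
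\emph{Step 1. Construction.} Let $\varphi_0=S^{1-1/a}/J_{2-1/a}$. This is an even Schwartz function, because $\theta<1$. It satisfies $\int\varphi_0S=1$ and $aD\varphi_0=T\varphi_0$. Let $\chi$ solve the backward linear parabolic problem
\begin{equation}\label{chi}
-\partial_t\chi=a(\partial_\xi^2-1)\chi+cD^*\chi+(T-c)\varphi_0,\qquad\chi(t_1)=0 .
\end{equation}
It is continuous in time with values in every Sobolev space. Set $\varphi=\varphi_0-D^*\chi$. Then
\[
-aL\varphi+cD^*\varphi=D^*\bigl((c-T)\varphi_0+aDD^*\chi-cD^*\chi\bigr)=D^*\partial_t\chi=-\partial_t\varphi .
\]
Together with $DS=0$, this gives \eqref{adj}. By parity and $D(S(1-T))=-S^3$,
\begin{equation}\label{k}
k-1=\int\chi S^3\,d\xi .
\end{equation}
The energy inequality
\[
-\tfrac12\tfrac d{dt}\|\chi\|_{L^2}^2\le-\|\partial_\xi\chi\|_{L^2}^2-(1-c_1)\|\chi\|_{L^2}^2+2\|\varphi_0\|_{L^2}\|\chi\|_{L^2}
\]
bounds $\chi$ in $L^\infty(L^2)$ and in $L^2(J,H^1)$, uniformly in $t_1$. The stated bounds on $\varphi$ follow.

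\emph{Step 2. A weighted bound which is uniform in $c_1$.} Let $f=\chi\,S^{1/(2a)}$, so that $|f|=|\chi|S^{\theta/2}$. Substitution in \eqref{chi} gives
\[
-\partial_tf=a\partial_\xi^2f+(T-c)\partial_\xi f+\tfrac12S^2f+\Bigl(\frac{T^2}{4a}-a+\Bigl(1-\frac1{2a}\Bigr)cT\Bigr)f+(T-c)\frac{S^{1-1/(2a)}}{J_{2-1/a}}.
\]
The operator $(T-c)\partial_\xi+\frac12S^2$ is antisymmetric, since $\partial_\xi T=S^2$. The real part of the coefficient in the large parentheses is
\[
-\frac\theta4-\Bigl(1-\frac\theta2\Bigr)(1-cT)-\frac\theta4S^2 .
\]
Since $|c|\le1$ and $|T|\le1$, we have $|T-c|\le1-cT$. So the source carries the same factor $1-cT$ as the damping; this is the reason for our choice of $\varphi_0$. We get
\begin{align*}
-\frac12\frac d{dt}\|f\|_{L^2}^2&\le-\frac\theta4\|f\|_{L^2}^2+\int(1-cT)\Bigl(\frac{S^{1-\theta/2}}{|J_{2-1/a}|}|f|-\Bigl(1-\frac\theta2\Bigr)|f|^2\Bigr)d\xi\\
&\le-\frac\theta4\|f\|_{L^2}^2+\frac{J_{2-\theta}}{4(1-\theta/2)|J_{2-1/a}|^2},
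\end{align*}
where we used $\int TS^{2-\theta}=0$. As $f(t_1)=0$, Lemma \ref{lem:beta} yields
\begin{equation}\label{fbound}
\|f(t)\|_{L^2}^2\le\frac{1+\theta/4}{\theta\,(1-\theta/2)\,J_{2-\theta}}\qquad\text{for }t\in[t_0,t_1].
\end{equation}

\emph{Step 3. Averaging in time.} Below, $O(1)$ denotes quantities bounded independently of $t_1$. Since $\dot\omega=-2c\omega$ and $\omega$ is bounded,
\begin{equation}\label{mean}
\int_{t_0}^{t_1}c\,\omega\,dt=O(1).
\end{equation}
Let $\beta(t)=\int\chi S$, which is bounded by Step 1. Integrate \eqref{chi} against $S$, and use $(1-\partial_\xi^2)S=2S^3$ and \eqref{k}. This gives $\dot\beta=2a(k-1)+c$, hence
\[
\frac d{dt}(\omega\beta)=\omega\bigl(2a(k-1)+c-2c\beta\bigr).
\]
With \eqref{mean}, we infer that $\int\omega(k-1)\,dt=a^{-1}\int\omega c\beta\,dt+O(1)$. We now have two expressions for the same integral, and we take a convex combination of them. With $\ell=8/(8+15\theta)$,
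\begin{equation}\label{F}
\int_{t_0}^{t_1}\omega(k-1)\,dt=\int_{t_0}^{t_1}\omega F\,dt+O(1),\qquad F=\int\chi\Bigl((1-\ell)S^3+\frac{\ell c}aS\Bigr)d\xi .
\end{equation}
By the Cauchy-Schwarz inequality, $|F|^2$ is at most $\|f\|_{L^2}^2$ times
\[
\int\Bigl|(1-\ell)S^3+\frac{\ell c}aS\Bigr|^2S^{-\theta}d\xi=(1-\ell)^2J_{6-\theta}+\ell^2c^2\theta J_{2-\theta}+2\ell(1-\ell)\theta J_{4-\theta}\,c .
\]
By Lemma \ref{lem:beta} and the choice of $\ell$, the sum of the first two terms is at most
\[
\Bigl(\frac8{15}(1-\ell)^2+\theta\ell^2\Bigr)J_{2-\theta}=\frac{\theta J_{2-\theta}}{1+15\theta/8}.
\]
The third term is a constant multiple of $c$. Replacing $\|f\|_{L^2}^2$ by its bound \eqref{fbound} and using \eqref{mean}, we find
\[
\int_{t_0}^{t_1}\omega|F|^2dt\le\rho^2\int_{t_0}^{t_1}\omega\,dt+O(1),\qquad\rho^2=\frac{1+\theta/4}{(1-\theta/2)(1+15\theta/8)}.
\]
The denominator equals $1+\frac{11}8\theta-\frac{15}{16}\theta^2\ge1+\frac7{16}\theta$, so $\rho<1$. Estimate \eqref{nondeg} follows from \eqref{F} and $|F|\le\frac\rho2+\frac1{2\rho}|F|^2$.
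\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The law of interaction in weak fields}

Combining \eqref{mod}, \eqref{eqmu} and \eqref{rest}, we obtain
\begin{equation}\label{law}
\frac d{dt}\Bigl(\log(Ae^y)+\frac{\mu_+}2\Bigr)=4a\bar AB+O\bigl((|c|+\e)(\|z\|_{H^2}+e^{-d})\bigr).
\end{equation}
The same law holds with $A$ and $B$ exchanged and $\mu_-$ in place of $\mu_+$. In weak fields, the walls therefore attract or repel each other according to the sign of $\cos(\phi_+-\phi_-)$, in line with the collective coordinate picture of \cite{GHT}.

\begin{proof}[Proof of Proposition \ref{prop:weak}]
In both parts we may assume that $|c|\le1/16$ on the time interval considered. We take $\lambda=1/2$ in Proposition \ref{prop:decay}.

1) By Theorem \ref{th:main}, $I_h<\infty$. Modulate $m$ as in Step 1 of the proof of that theorem. Since $|\dot\omega|\le\omega/8$, we have $\cK\le C\omega$. Since $c\to0$, we also have $\omega(t)=2\int_t^\infty c\,\omega=o(\int_t^\infty\omega)$. Integrate \eqref{law} over $[t,\infty)$, using \eqref{limits} and \eqref{H2}. This gives
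\[
\log\frac{A_\infty}{A(t)e^{y(t)}}=\bigl(4a\bar A_\infty B_\infty+o(1)\bigr)\int_t^\infty\omega,
\]
and the analogous formula for $B$. As $\|z(t)\|_{H^1}=o(\int_t^\infty\omega)$, the claim follows from Lemma \ref{lem:profile}.

2) Start from $m(0)=M_{A,B}$ with $A=B=e^{-d_0/2}$, so that $z(0)=0$. Equation \eqref{eq} is invariant under $x\mapsto-x$. By uniqueness, $m$ stays even and $A=B$ at all times, so $\bar AB=e^{-d}$. Let $t_1\le\infty$ be the first time at which $d=d_1$.

While $\e\le\e_0$, with $\e_0$ small, we have $|\dot d|\le1/4$. Hence $\cK\le Ce^{-d}$ and $\|z\|_{H^1}\le Ce^{-d}$. If $d_*$ is large, it follows that $\e\le2/d_*<\e_0$ up to time $t_1$. It only remains to show that $t_1<\infty$.

Let $\Xi=\exp(d-2y-\Re\mu_+)$, so that $\Xi e^{-d}=\omega(1+O(\e))$. The real part of \eqref{law} reads
\[
\dot\Xi=-8\,\Xi e^{-d}+O\bigl((\|c\|_{L^\infty}+1/d_*)\,\Xi\,(\|z\|_{H^2}+e^{-d})\bigr).
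\]
By \eqref{H2}, $\int_J\Xi\,(\|z\|_{H^2}+e^{-d})\le C\int_J\omega$ on every unit interval $J$. If $h_1$ and $1/d_*$ are small, then for every integer $n<t_1$,
\[
0<\Xi(n)\le e^{d_0}-4\int_0^n\omega .
\]
Since $I_h\ge e^{d_0}$, this cannot hold for all $n$. So $t_1<\infty$.
\end{proof}

\subsection{Instability in strong fields}

The constant state $e_1$ is linearly unstable for $h<-\Gamma^2$, and this is known to obstruct the stability of one wall \cite{Jiz,GGRS,CI}. The argument below is nonlinear and covers the endpoint as well.

\begin{proof}[Proof of Theorem \ref{th:inst}]
Here $c\ge1$ is constant. For $m\in e_1+H^1$ with values in $\mathbb S^2$, set $n=1-m_1$ and
\[
E_c(m)=E_0(m)-c\int n=\frac12\int|\partial_xm|^2-n^2-2(c-1)n .
\]

\emph{Step 1. Small data with negative energy.} Let $b=(\cos\vartheta,\sin\vartheta,0)$ with $\vartheta(x)=\eta\,\vartheta_0(\eta^{3/2}x)$, where $0\ne\vartheta_0\in C_c^\infty(\R)$. As $\eta\to0$,
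\[
\|b-e_1\|_{H^1}^2=O(\eta^{1/2}),\qquad\int|\partial_xb|^2=O(\eta^{7/2}),\qquad\int(1-b_1)^2\simeq\eta^{5/2}.
\]
So $E_c(b)<0$ for small $\eta$. Let $M$ be the normalized form of $W_\zeta$. Let $m^j$ be the solution whose initial datum is the radial projection of $M+b(\cdot-j)-e_1$ on $\mathbb S^2$. For $\eta$ small and $j$ large, this datum satisfies the smallness condition of the theorem.

Assume that the conclusion fails for all these $m^j$. Then $E_0(m^j(t))\le C$ for all $j$ and $t$, and $m^j(t)$ is within $1/2$ in $L^\infty$ of some $M_{A,B}$ with $|AB|\le e^{-2}$.

\emph{Step 2. A limit solution.} By Lemma \ref{lem:apriori} and the Aubin-Lions lemma, a subsequence of $m^j(t,x+j)$ converges locally uniformly, and in $L^2_{\rm loc}(H^1_{\rm loc})$, to a solution $m$ of \eqref{eq}. This limit satisfies $m(0)=b$ and $E_0(m(t))\le C$, and $\partial_tm$, $\partial_{xx}m$ belong to $L^2_{\rm loc}(L^2)$. In particular $m-e_1\in C(\R_+,H^1)$.

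Each $m(t)$ is within $1/2$ in $L^\infty$ of a locally uniform limit of profiles. Such a limit is either the constant $e_1$, or $\Pi(Ae^x+Be^{-x})$ with $|AB|\le e^{-2}$. In the first case $\inf_xm_1(t)\ge1/2$. In the second case $|Ae^x+Be^{-x}|\le2/e$ at some point, so $\inf_xm_1(t)\le1/4$. By continuity in time, the first case holds for all $t$. Consequently $\int(|\partial_xm|^2+n)\le C$ for all $t$.

\emph{Step 3. Contradiction.} Let $\mathcal T=\tau-cV$. Since $\int V\cdot(m\wedge\tau)=\int e_1\cdot(m\wedge\partial_{xx}m)=0$, we have $\frac d{dt}E_c(m)=-\|\mathcal T\|_{L^2}^2$. As $E_c(m)$ is bounded below, $\|\mathcal T\|_{L^2}\to0$ along a sequence of times. The identity
\[
\partial_x\Bigl(\frac12|\partial_xm|^2+\frac12n^2+(c-1)n\Bigr)=\mathcal T\cdot\partial_xm
\]
gives $\|n\|_{L^\infty}^2\le2\|\mathcal T\|_{L^2}\|\partial_xm\|_{L^2}$, which tends to $0$ along this sequence. Finally, an integration by parts yields
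\[
2E_c(m)=\int\mathcal T\cdot V+\int n\bigl(|\partial_xm|^2+n(2-c-n)\bigr).
\]
So $E_c(m)\to0$ along the same sequence. This contradicts $E_c(m(t))\le E_c(b)<0$.
\end{proof}

\section*{Index of notations}

\noindent
$\Gamma$, $w_*^\pm$, $g_*$, $y_*$, $d(g)$, $P_g$, $W_g$, $\Pi$: Section 1.1.\\
$I_h$, $\kappa$: Section 1.3.\\
$a$, $c$, $y$, $\omega$, $\tau$, $V$, $E_0$, $A$, $B$, $U$, $d$, $M_{A,B}$: Section 2.1.\\
$z$, $v_\pm$, $\mu_\pm$, $\e$, $Z_\pm$, $S$, $T$, $D$, $L$, $\cK$, $\varphi$, $k$: Section 2.2.\\
$\theta$, $J_w$, $\chi$: Section \ref{sec:adj}.

\end{document}
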